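\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\PSU}{\mathsf{PSU}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\PSp}{\mathsf{PSp}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pp}{{\perp\!\perp}}

\title[A sharp form of Ealy's conjecture]{A sharp form of Ealy's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

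\begin{document}

\begin{abstract}
Feng and Thas settled Ealy's conjecture by proving that a finite thick generalized quadrangle is symplectic or Hermitian if each of its points is the center of a nontrivial symmetry. We show that in any other quadrangle of order $(s,t)$, either all centers are collinear with one point or there are at most $1+st$ centers. Thus $2+s+st$ centers, out of $(1+s)(1+st)$ points, already force the quadrangle to be classical. Both bounds are attained infinitely often. They follow from a description of the set of centers of an arbitrary automorphism group. The classification of finite simple groups is not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Generalized quadrangles are the buildings of type $\mathsf{B}_2$, and a recurring theme in their theory is to recognize the classical examples from as few automorphisms as possible. A \emph{symmetry} about a point $x$ is an automorphism fixing all points collinear with $x$. We call $x$ a \emph{center} if it admits at least one nontrivial symmetry. Among the finite classical quadrangles and their duals, centers occur only in $\mW(3,q)$, $\mH(3,q^2)$ and $\mH(4,q^2)$, and there every point is a center. We refer to these three families as the quadrangles of \emph{symplectic or Hermitian type}.

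Much is known when the groups of symmetries are as large as possible. Fong and Seitz \cite{FS} classified the finite Moufang quadrangles. K.~Thas \cite{SFGQ} developed a Lenz--Barlotti classification based on full groups of symmetries, and showed in \cite{KTirred} that one such group suffices in the presence of a strongly irreducible automorphism group. Kantor \cite{Kantor} proved that four suitably placed full groups force the quadrangle to be classical.

Small groups of symmetries are harder to handle. Walker \cite{Walker} classified the geometrically irreducible groups that contain two nontrivial symmetries about some point and also two about some line. Ealy \cite{Ealy} proved that a quadrangle with an involutory symmetry about each point is of symplectic or Hermitian type, and conjectured the same for odd primes. His conjecture was proved by Feng and Thas \cite{FT}, using the Classification of Finite Simple Groups (CFSG). They went on to obtain the same conclusion whenever every point is a center.

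In this paper we determine exactly how many centers are needed. We first describe the possible sets of centers, with no assumption on transitivity or on the orders of the symmetries.\\

\texttt{First Main Result.}\quad
Let $\cS$ be a finite thick generalized quadrangle of order $(s,t)$, let $G\le\Aut(\cS)$, and let $C$ be the set of points about which $G$ contains a nontrivial symmetry. Then one of the following holds.
\begin{itemize}
\item[(a)] Some point is collinear with all points of $C$.
\item[(b)] No two points of $C$ are collinear.
\item[(c)] $C$ is the point set of a dual grid.
\item[(d)] $C$ is the point set of a subquadrangle of symplectic or Hermitian type, and each symmetry about a point of this subquadrangle is induced by a symmetry in $G$.
\item[(e)] $G$ has just one nontrivial symmetry about each point of $C$, and $C$ is the complement of a nonsingular quadric in a subquadrangle $\mW(3,q)$, with $q\ge4$ even.
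\item[(f)] $G$ has just one nontrivial symmetry about each point of $C$, no line contains three points of $C$, and $|C|\le\min\{6(t+1),\,4s+2t-2\}$.
\end{itemize}
\medskip

From this we derive the sharp form of the theorems of Ealy and of Feng and Thas.\\

\texttt{Second Main Result.}\quad
Let $\cS$ be a finite thick generalized quadrangle of order $(s,t)$ that is not of symplectic or Hermitian type. Then either all centers of $\cS$ are collinear with one point, or $\cS$ has at most $1+st$ centers. In particular, $\cS$ has at most $1+s+st$ centers. Each of the two bounds is attained by infinitely many quadrangles.\\

None of the results we quote depends on CFSG. We also do not use the theorems of \cite{Ealy} and \cite{FT}, so we obtain a short new proof of both. For that special case, the only deep ingredient is the classification of finite half Moufang quadrangles.

Two elementary arguments are taken from \cite[Section 6]{FT}: the orbit count in Lemma \ref{basic}(4), and the pigeonhole argument in Lemma \ref{whorl}. The use of odd transpositions for involutory symmetries is due to Ealy. The main new step is Lemma \ref{key}, which shows that a single whorl forces certain points to be centers.

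\medskip
{\bf The present paper}.\quad
Section \ref{sec:not} contains notation, quoted results and the extremal examples. In Section \ref{sec:whorl} we study whorls and give a criterion for the centers to form a classical subquadrangle. The First Main Result is proved in Section \ref{sec:large} when some group of symmetries has order at least $3$, and in Section \ref{sec:inv} otherwise. Section \ref{sec:count} proves the Second Main Result, and Section \ref{sec:app} gives an application to irreducible groups.

\section{Notation, known results and examples}\label{sec:not}

Throughout, $\cS$ is a finite thick generalized quadrangle of order $(s,t)$ with point set $\cP$, and lines are viewed as sets of points. We write $x\sim y$ for collinearity and include $x$ in $x^\perp$. Noncollinear points are called \emph{opposite}. For opposite points $x,y$, the \emph{hyperbolic line} $h=\{x,y\}^\pp$ consists of pairwise opposite points, is determined by any two of them, and satisfies $h^\perp=\{x,y\}^\perp$. If $x$ is not on the line $\ell$, then $\proj_\ell(x)$ is the point of $\ell$ collinear with $x$. The point set of a \emph{dual grid} is a union $X\cup Y$ with $X\subseteq Y^\perp$, where each of $X,Y$ consists of at least two pairwise opposite points.

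We use the following standard facts.
\begin{itemize}
\item[(Q1)] We have $s\le t^2$ and $t\le s^2$. If $\cS$ has a center, then $s+t$ divides $st(t+1)$ \cite[1.2.3, 8.1.2]{FGQ}.
\item[(Q2)] A dual grid $X\cup Y$ satisfies $(|X|-1)(|Y|-1)\le s^2$ \cite[1.4.1]{FGQ}.
\item[(Q3)] If $\cS'$ is a subquadrangle of order $(s',t')$, then $s=s'$ or $s\ge s't'$. If $s=s'$ and $t=st'$, then every line meets $\cS'$, and the points of $\cS'$ collinear with a point outside $\cS'$ form an ovoid of $\cS'$. The dual statements also hold \cite[2.2.1]{FGQ}.
\item[(Q4)] If $s=2$, $t=2$ or $s=t=4$, then $\cS$ is classical or dual classical \cite[Chapters 5, 6]{FGQ}.
\item[(Q5)] Suppose that whenever $x,x'$ are distinct points of a line $\ell$ and $m\ne\ell$ is a line through $x$, the automorphisms fixing all points of $\ell$ and all lines through $x$ or $x'$ act transitively on $m\setminus\{x\}$. Then $\cS$ is Moufang \cite{TPV}, and hence classical or dual classical \cite{FS}.
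\item[(Q6)] A classical or dual classical quadrangle with a center is one of $\mW(3,q)$, $\mH(3,q^2)$, $\mH(4,q^2)$. These have orders $(q,q)$, $(q^2,q)$, $(q^2,q^3)$, and the symmetries about a point form a transvection group of order $q$; see \cite[Section 2.1]{FT}.
\end{itemize}

Fix $G\le\Aut(\cS)$. Let $E(x)$ be the group of symmetries about $x$ that lie in $G$, and put $C=\{x:E(x)\ne1\}$. From now on, the words ``symmetry'' and ``center'' refer to $G$. A \emph{secant} is a line containing at least two centers. For a point $x$, let $\Lambda_x$ be the set of lines through $x$ containing a center other than $x$. Let $W(x)$ be the group of \emph{whorls} about $x$, that is, of elements of $G$ fixing every line through $x$.

\begin{lemma}\label{basic}
Let $x\ne y$ be centers, $1\ne a\in E(x)$ and $1\ne b\in E(y)$.
\begin{enumerate}
\item The element $a$ fixes only the points of $x^\perp$ and the lines through $x$. If $z\notin x^\perp$, then $z^a\in\{x,z\}^\pp$. The order of $E(x)$ divides $t$, and $|E(x)|\,t\le s^2$.
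\item The elements $a$ and $b$ commute if and only if $x\sim y$.
\item Suppose that $z^a=z^b$. If $x\sim y$, then $z$ is on the line $xy$. Otherwise $z\in h\cup h^\perp$, where $h=\{x,y\}^\pp$.
\item If $x,y$ are opposite and $\gcd(|E(x)|,|E(y)|)>1$, then some element of $\la E(x),E(y)\ra$ maps $x$ to $y$. This element fixes $\{x,y\}^\perp$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is well known \cite[Section 8.1]{FGQ}. The second holds because $a$ fixes $\{x,z\}^\perp$ pointwise. Hence $\{x,z\}^\pp$ has at least $|E(x)|+1$ points, and (Q2) gives the inequality. Finally, for $u\in x^\perp\setminus\{x\}$, the group $E(x)$ acts freely on the $t$ lines through $u$ other than $ux$.

(2) If $x\sim y$, then $[a,b]\in E(x)\cap E(y)=1$. If $a$ and $b$ commute, then $b$ fixes $x$, so $x\sim y$.

(3) If $z^a=z$, then $z\in x^\perp\cap y^\perp$. Otherwise, by (1), the hyperbolic line through $z$ and $z^a$ contains both $x$ and $y$.

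(4) Let the prime $r$ divide both orders. The orbit of $x$ under $\la E(x),E(y)\ra$ lies in $\{x,y\}^\pp$. The action of $E(x)$ shows that its length is $1$ modulo $r$. If it did not contain $y$, the action of $E(y)$ would make its length $0$ modulo $r$.
\end{proof}

\subsection{The extremal examples}\label{sec:ex}
Here $G=\Aut(\cS)$.

Let $q$ be an odd prime power that is not a prime. The nonclassical Kantor--Knuth flock quadrangles have order $(q^2,q)$, and their duals have a line of translation points \cite{Payne,KT2}. So such a quadrangle has a point $p$ for which all $1+s+st$ points of $p^\perp$ are centers.

Next let $q\ge5$ be odd and let $p$ be a point of $\mW(3,q)$. The Payne derived quadrangle has as points the points opposite $p$. Its lines are the lines of $\mW(3,q)$ not through $p$ and the $q^2$ hyperbolic lines through $p$, and the latter form a spread \cite[3.1.4]{FGQ}. For a hyperbolic line $h$ through $p$, consider the symplectic involution acting as $-1$ on $h$ and as $1$ on $h^\perp$. It fixes every line of the derived quadrangle that meets $h$. So the dual quadrangle, which is nonclassical of order $(q+1,q-1)$, has an ovoid of $1+st$ centers. No point is collinear with all of them.

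Cases (e) and (f) of the First Main Result occur as well: let $\Or_4^\pm(q)$ act on $\mW(3,q)$ for $q\ge4$ even, and let $\Or_4^-(2)$ act on $\mW(3,2)$.

\section{Whorls and the Moufang condition}\label{sec:whorl}

We call a center $x$ \emph{large} if $|E(x)|\ge3$.

\begin{lemma}\label{whorl}
Let $x,y$ be opposite centers, at least one of them large. Then there is $w\in W(x)$ whose only fixed points on any line $\ell$ through $x$ are $x$ and $\proj_\ell(y)$.
\end{lemma}

\begin{proof}
Put $h=\{x,y\}^\pp$ and $\Omega=(C\cap h)\setminus\{x\}$. The set $\Omega$ contains a large center, namely $y$ or an image of $x$ under $E(y)$. So more than $|\Omega|$ nontrivial symmetries have their center in $\Omega$, and each of them maps $x$ into $\Omega$. Two of them, $a$ and $b$, therefore agree on $x$. Their centers are distinct by Lemma \ref{basic}(1). The element $w=ab^{-1}$ fixes $x$ and all points of $h^\perp$, so $w\in W(x)$. By Lemma \ref{basic}(3), its fixed points lie in $h\cup h^\perp$.
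\end{proof}

\begin{lemma}\label{orbits}
Let $x$ be a point and $v\ne x$ a center on a line $\ell$ through $x$. Take $1\ne a\in E(v)$, and put $W=W(x)$ and $N=\la a^{-1}a^g:g\in W\ra$.
\begin{enumerate}
\item The stabilizer $W_v$ centralizes $E(v)$, and $N$ is an abelian normal subgroup of $W$ fixing $\ell$ pointwise.
\item For each $y\in x^\perp\setminus\ell$ we have $|y^N|\ge|v^W|$.
\item If $z\in x^\perp\setminus\ell$ is a center, then $z^N=z^W$ and $|z^W|=|v^W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $W\unlhd G_x$ and $E(v)\le G_x$, so $[W_v,E(v)]\le W\cap E(v)=1$. Also $N=[a,W]$ is a normal subgroup of $W$. The element $a^g$ is a symmetry about $v^g\in\ell$, and it depends only on $v^g$. So the elements $a^g$ commute pairwise and fix $\ell$ pointwise.

(2) The point $y^{a^{-1}}$ is not on $\ell$. By Lemma \ref{basic}(3), the points $y^{a^{-1}a^g}$ are distinct for distinct $v^g$.

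(3) By (2), $|z^W|\ge|z^N|\ge|v^W|$. Interchanging $v$ and $z$ gives $|v^W|\ge|z^W|$.
\end{proof}

\begin{lemma}\label{key}
Let $x$ be a point with $|\Lambda_x|\ge2$, and let $\ell\in\Lambda_x$. Suppose that some $w\in W(x)$ fixes exactly one point $y$ of $\ell\setminus\{x\}$. Then $y$ is a center, and $W(x)$ is transitive on $(C\cap\ell)\setminus\{x\}$.
\end{lemma}

\begin{proof}
Put $W=W(x)$ and let $z\ne x$ be any center on $\ell$. It suffices to show that $y\in z^W$. Choose a nontrivial symmetry $b$ with center in $x^\perp\setminus\ell$. Then $v=z^b$ is a center on the line $\ell^b\ne\ell$ through $x$. Let $N$ be the group attached to $v$ in Lemma \ref{orbits}. It fixes $\ell^b$ pointwise, and $z^N=z^W$ has length $|v^W|$.

The stabilizer $N_z$ fixes $v$ and $z$, so it centralizes $H=\la E(v),E(z)\ra$ by Lemma \ref{orbits}(1). Its set of fixed points is thus $H$-invariant. By Lemma \ref{basic}(4), some element of $H$ maps $\ell^b$ to $\ell$. Hence $N_z$ fixes $\ell$ pointwise, and $\overline N=N/N_z$ is the group induced by $N$ on $\ell$. It has order $|v^W|$, so it acts freely on $\ell\setminus\{x\}$ by Lemma \ref{orbits}(2).

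The element $w$ acts on the abelian group $\overline N$ by conjugation. If $n^w=n$, then $w$ fixes $y^n$, so $y^n=y$ and $n=1$. Therefore $n\mapsto n(n^w)^{-1}$ is a bijection of $\overline N$. Since $z^w\in z^N$, there is $n\in\overline N$ with $z^w=z^{n(n^w)^{-1}}$. Then $(z^n)^w=(z^w)^{n^w}=z^n$, and so $y=z^n$.
\end{proof}

\begin{proposition}\label{moufang}
Suppose that the centers and the secants form a thick subquadrangle $\cS'$, and assume the following.
\begin{itemize}
\item[$(*)$] For each center $x$ and each secant $\ell$ through $x$, the groups $E(v)$ with $v\in(C\cap\ell)\setminus\{x\}$ all induce the same permutation group on the secants through $x$.
\end{itemize}
Then case {\rm(d)} of the First Main Result holds.
\end{proposition}

\begin{proof}
We work inside $\cS'$, on which each $E(x)$ acts faithfully. Let $x,x',\ell,m$ be as in (Q5), and fix $1\ne a\in E(x')$. For $v\in\ell\setminus\{x\}$, choose $a_v\in E(v)$ acting as $a$ on the lines through $x$. Then choose $c_v\in E(x)$ acting as $a_v$ on the lines through $x'$. Both choices are possible by $(*)$, where for $v=x'$ we take $c_v=1$.

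The element $\theta_v=a^{-1}a_vc_v^{-1}$ fixes all points of $\ell$ and all lines through $x$ or $x'$. For $z\in m\setminus\{x\}$ we have $z^{\theta_v}=z^{a^{-1}a_v}$, and these points are distinct for distinct $v$ by Lemma \ref{basic}(3). So they exhaust $m\setminus\{x\}$. By (Q5) and (Q6), $\cS'$ is one of $\mW(3,q)$, $\mH(3,q^2)$, $\mH(4,q^2)$.

It remains to show that $|E(x)|=q$, which is clear for $q=2$. For $q>2$, the $\theta_v$ induce all root elations of one type. These generate the simple group $\PSp_4(q)$, $\PSU_4(q)$ or $\PSU_5(q)$. In that group, the stabilizer of $x$ acts irreducibly on the transvection group with center $x$. As $1\ne E(x)\unlhd G_x$, the claim follows.
\end{proof}

\section{Proof of the first main result: large centers}\label{sec:large}

In this section and the next we assume that none of (a), (b), (c) holds. In particular there is a secant. By Lemma \ref{basic}(1), the group $G$ fixes no point and no line.

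\begin{lemma}\label{two}
A center that lies on a secant lies on at least three secants.
\end{lemma}

\begin{proof}
Suppose that $\ell$ is the only secant through the center $x$. Let $g\in G$ with $\ell^g\ne\ell$. Then $x^g$ is opposite $x$, since otherwise $\ell$ and $\ell^g$ would be the same secant. By Lemma \ref{basic}(4), some element maps $x$ to $x^g$ and fixes $\proj_\ell(x^g)$. It maps $\ell$ to the unique secant $\ell^g$ through $x^g$, so $\ell^g$ meets $\ell$. Thus the lines of $\ell^G$ are pairwise concurrent, and $G$ fixes a point or a line, a contradiction.

Given two secants through $x$, a nontrivial symmetry about another center on the first maps the second to a third.
\end{proof}

\begin{theorem}\label{large}
If some center is large, then case {\rm(d)} holds.
\end{theorem}

\begin{proof}
Lemmas \ref{whorl}, \ref{key} and \ref{two} give the following statement.
\begin{itemize}
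\item[$(\dagger)$] If $x,y$ are opposite centers, at least one of them large, and $\ell$ is a secant through $x$, then $\proj_\ell(y)$ is a center and $W(x)$ is transitive on $(C\cap\ell)\setminus\{x\}$.
\end{itemize}
Take a large center and a center on a secant. Whether they are equal, collinear or opposite, $(\dagger)$ shows that the large one lies on a secant. So let $x$ be a large center on a secant. Some center is opposite $x$, as (a) fails. By $(\dagger)$ and Lemma \ref{orbits}(3), all secants through $x$ contain the same number $k$ of centers.

Suppose that $k=2$. Then $Y=(C\cap x^\perp)\setminus\{x\}$ consists of at least two pairwise opposite points, and $C\setminus Y\subseteq Y^\perp$ by $(\dagger)$. Since $|C\setminus Y|\ge2$, case (c) holds, contrary to assumption. Hence $k\ge3$.

Let $\ell$ be a secant through $x$, and let $v,v'$ be distinct centers on $\ell\setminus\{x\}$. By Lemma \ref{two}, there is a nontrivial symmetry $b$ with center in $v'^\perp\setminus\ell$. The large center $x^b$ lies in $v'^\perp\setminus\ell$, so it is opposite $v$. By $(\dagger)$, some element of $W(v)$ maps $x$ to $v'$. Thus all centers on $\ell$ are large.

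This argument applies to every large center on a secant, so every center collinear with such a center is large. By $(\dagger)$, every center is collinear with a center on $\ell$. Hence all centers are large and lie on secants, and every secant contains at least three centers. Now $(\dagger)$ shows that the projection of any center onto any secant is a center. So the centers and secants form a thick subquadrangle.

Finally, $W(x)$ permutes the groups $E(v)$ in $(*)$ transitively and acts trivially on the lines through $x$. So $(*)$ holds, and Proposition \ref{moufang} applies.
\end{proof}

\section{Proof of the first main result: involutions}\label{sec:inv}

We now assume that $E(x)=\la\sigma_x\ra$ has order $2$ for each $x\in C$. A \emph{node} is a point outside $C$ that lies on at least two secants.

\begin{lemma}\label{inv}
The following hold.
\begin{enumerate}
\item If $x,y$ are opposite centers, then $\sigma_x\sigma_y$ has odd order. Exactly one symmetry maps $x$ to $y$, and its center lies on $\{x,y\}^\pp$.
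\item The group $G$ is transitive on centers and on secants. So each secant contains the same number $k$ of centers, and each center lies on the same number $\rho\ge3$ of secants.
\item If the center $x$ is not on the secant $\ell$, then $u=\proj_\ell(x)$ is a center or a node, and $xu$ is a secant. A node $u$ lies on $\rho_u\le\rho$ secants. Summing over the nodes $u$ on $\ell$, we have
\begin{equation}\label{count}
|C|=k+k(k-1)(\rho-1)+k\sum_u(\rho_u-1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reflections of the dihedral group $\la\sigma_x,\sigma_y\ra$ are symmetries with centers on $h=\{x,y\}^\pp$. No two of them commute, so $\sigma_x\sigma_y$ has odd order, and some reflection maps $x$ to $y$. Hence the map $z\mapsto x^{\sigma_z}$ from $C\cap h$ to itself is surjective, and therefore injective. Any symmetry mapping $x$ to $y$ has its center on $h$ by Lemma \ref{basic}(1).

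(2) Suppose that $X$ is an orbit on $C$ and that $Y=C\setminus X$ is nonempty. Then $X\subseteq Y^\perp$ by (1). If $X$ or $Y$ contains no opposite pair, then (a) holds, and otherwise (c) holds. So $G$ is transitive on $C$. For any point $u$, Lemma \ref{basic}(4) shows that $G_u$ is transitive on $\Lambda_u$. Taking $u\in C$ and using Lemma \ref{two} gives the remaining claims.

(3) If $u\notin C$, then $\ell$ and $xu$ belong to $\Lambda_u$. They are conjugate under $G_u$, so $xu$ is a secant. Given a node $u$, choose a center opposite $u$. The lines joining it to the secants through $u$ are distinct secants, so $\rho_u\le\rho$. Projecting $C$ onto $\ell$ gives \eqref{count}.
\end{proof}

Let $u$ be a center or a node, and let $\ell,m$ be distinct secants through $u$. Write $k_u$ for the number of centers on $\ell\setminus\{u\}$, and $I(\ell,m)$ for the set of symmetries that interchange $\ell$ and $m$. The center of such a symmetry lies in $u^\perp\setminus(\ell\cup m)$.

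\begin{lemma}\label{swap}
We have $|I(\ell,m)|=k_u$. For distinct $c,c'\in I(\ell,m)$, the product $cc'$ fixes no center on $\ell\setminus\{u\}$, and if $c,c'$ commute, then $u$ is its only fixed point on $\ell$. The set $I(\ell,m)$ contains a commuting pair if and only if $k_u$ is even.
\end{lemma}

\begin{proof}
Let $x\ne u$ be a center on $\ell$. By Lemma \ref{inv}(1), the map $c\mapsto x^c$ is a bijection from $I(\ell,m)$ to $(C\cap m)\setminus\{u\}$. This gives the first two claims. If $c,c'$ commute, then $cc'$ is an involution. By Lemma \ref{basic}(3) its only fixed point on $\ell$ is $u$, so $k_u$ is even. Conversely, $c$ acts on $I(\ell,m)$ by conjugation and fixes itself. If $k_u$ is even, it fixes a second element.
\end{proof}

\begin{proposition}\label{nonodes}
If there are no nodes, then case {\rm(d)} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{inv}(3), the centers and secants form a subquadrangle $\cS'$. It is thick, since (c) fails. Let $\ell,m$ be distinct secants through a center $u$. Suppose that $c,c'\in I(\ell,m)$ have opposite centers. These have a common neighbor $u'\ne u$ in $\cS'$. Then $cc'$ fixes the center $\proj_\ell(u')\ne u$, contradicting Lemma \ref{swap}.

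So the $k-1$ members of $I(\ell,m)$ have pairwise collinear centers. These are then all the centers other than $u$ on one secant through $u$. Consequently, if $v,v'\ne u$ are centers on a secant $n$ through $u$, then $\sigma_v$ and $\sigma_{v'}$ agree on every secant through $u$. This is $(*)$, and Proposition \ref{moufang} applies.
\end{proof}

If $C=\cP$, there are no nodes. Thus Theorem \ref{large} and Proposition \ref{nonodes} already prove the theorems of Ealy and of Feng and Thas. For the rest of this section we assume that nodes exist. By Lemma \ref{inv}(2), every secant then contains one.

\begin{proposition}\label{ktwo}
If $k=2$, then case {\rm(f)} holds. If moreover $t=4$, then $4$ divides $s$.
\end{proposition}

\begin{proof}
For a secant $\ell$, let $g_\ell$ be the product of the symmetries about its two centers. This involution fixes only the points of $\ell$. Let $\ell,m$ be distinct secants through a node $u$. By Lemma \ref{swap}, $I(\ell,m)$ consists of the two symmetries on a third secant through $u$. It follows that $g_\ell$ stabilizes every secant through $u$, and interchanges the two centers on each of them other than $\ell$.

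So among the centers in $u^\perp$, the element $g_\ell g_m$ moves exactly those on $\ell\cup m$. If $z$ is any other center in $u^\perp$, then $\sigma_z$ commutes with $g_\ell g_m$, and hence $\sigma_z\in I(\ell,m)$. Therefore $\rho_u=3$. A secant has at most $s-1$ nodes, so \eqref{count} gives $|C|\le2\rho+4(s-1)\le4s+2t-2$.

Let $n$ be the third secant through $u$, and let $y$ be a center on $m$. Then
\[
g_m=\sigma_y\,\sigma_y^{g_\ell}=g_\ell^{\sigma_y}g_\ell=g_ng_\ell,
\]
so $V=\{1,g_\ell,g_m,g_n\}$ is a group. Suppose that a center $z$ is collinear with none of the six centers in $u^\perp$. Then $\proj_\ell(z)$ is a node, and by the first paragraph $z^{g_\ell}$ is a center collinear with $z$ and distinct from it. The same holds for $g_m$ and $g_n$. So $z^V$ consists of four pairwise collinear centers, contradicting $k=2$. Hence $|C|\le6+6(\rho-1)\le6(t+1)$.

If $t=4$, each of the six symmetries interchanges the two remaining lines through $u$. So $V$ stabilizes such a line, and acts freely on its $s$ points other than $u$.
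\end{proof}

For $k\ge3$ we use the classification of odd transposition groups.

\begin{theorem}[Aschbacher \cite{Asch}]\label{asch}
Let the finite group $X$ be generated by a conjugacy class $D$ of involutions, any two of which commute or have a product of odd order. Suppose that $X'=X''$ and that $X$ has no nontrivial solvable normal subgroup. Then $(X,D)$ is isomorphic to one of the following:
\begin{enumerate}
\item $S_n$, with the transpositions;
\item $\Sp_n(q)$, $\PSU_n(q)$ or $\Or_n^\pm(q)$ for $q$ even, with the transvections, or a Suzuki group with its involutions;
\item the projective orthogonal group generated by one class of reflections of an $n$-dimensional space over $\F_3$ or $\F_5$, with that class;
\item one of the three sporadic Fischer groups, with its $3$-transpositions;
\item $\PSL_2(q)\wr S_n$ for $q$ even, with the class of a transposition of $S_n$.
\end{enumerate}
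\end{theorem}

Let $C_0$ be a connected component of the collinearity graph on $C$. Let $X$ be the permutation group induced on $C_0$ by $\la\sigma_x:x\in C_0\ra$.

\begin{lemma}\label{component}
If $k\ge3$, then one of the following holds.
\begin{enumerate}
\item[(i)] $(k,\rho)$ is $(3,3)$, $(5,3)$ or $(5,9)$.
\item[(ii)] $X=\Or_4^\pm(q)$ with $q\ge4$ even. The graph on $C_0$ is the collinearity graph of $\mW(3,q)$ restricted to the nonsingular points, and $\sigma_x$ acts as the orthogonal transvection with center $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\sigma_x$ denotes the permutation induced on $C_0$. Its set of fixed points is $C\cap x^\perp$, which determines $x$. So $x\mapsto\sigma_x$ identifies the graph on $C_0$ with the commuting graph $\Gamma$ of $D=\{\sigma_x:x\in C_0\}$. Noncommuting members of $D$ have a product of odd order.

Let $x,y\in C_0$ be distinct and collinear. Their secant has a third center, and a neighbor $z$ of that center on another secant is opposite both $x$ and $y$. Hence $D$ is a single class. Moreover, the involution $\sigma_x\sigma_y=(\sigma_x\sigma_z)(\sigma_z\sigma_y)$ is a product of two elements of $X'$ of odd order, so it lies in $X''$. Since $\Gamma$ is connected, these involutions generate $X'$. Thus $X'=X''$.

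Suppose that $M\ne1$ is a normal subgroup of $X$ of prime power order, and that an element of $M$ maps $x$ to $x'\ne x$. Let $y\ne x$ be a center collinear with $x$. The involution $\sigma_y\sigma_x$ is congruent to $\sigma_y\sigma_{x'}$ modulo $M$. If $y$ were opposite $x'$, the latter element would have odd order greater than $1$, and both would lie in $M$. This is impossible, so $x'$ is collinear with every such $y$. As $k\ge3$, the point $x'$ lies on every secant through $x$, and so $x'=x$, a contradiction.

Theorem \ref{asch} therefore applies. We go through its list, using that $\Gamma$ is connected and has the following properties.
\begin{itemize}
\item[($\alpha$)] The common neighbors of two adjacent vertices form a nonempty clique.
\item[($\beta$)] Distinct vertices have distinct closed neighborhoods.
\end{itemize}
For $S_n$, property ($\alpha$) forces $n=6$, and then $(k,\rho)=(3,3)$. The Fischer groups contain an $S_7$ whose transpositions lie in $D$, so they violate ($\alpha$).

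Property ($\beta$) excludes the Suzuki groups, and forces $q=2$ for $\Sp_n(q)$ and $\PSU_n(q)$. Then $\Gamma$ is the collinearity graph of a polar space, which has rank $2$ by ($\alpha$). It is $\mW(3,2)$, $\mH(3,4)$ or $\mH(4,4)$, and (i) holds.

For $\Or_n^\pm(q)$ with $q$ even, the vertices are the nonsingular points and adjacency is orthogonality. Let $a,b$ be adjacent. If $n\ge6$, then $\la a,b\ra^\perp$ contains two nonorthogonal vectors. Adding multiples of $a$ makes them nonsingular, contrary to ($\alpha$). So $n=4$. Then $k=q$, and (ii) holds.

In the wreath product, $n=2$ gives $\Or_4^+(q)$, and for $n=3$ the graph is disconnected. For $n\ge4$, two commuting members of $D$ above $(1\,2)$ commute with all members above $(3\,4)$, contrary to ($\alpha$).

In case (3), the vertices are the points whose norm lies in a fixed square class, and adjacency is orthogonality. By ($\alpha$) there are pairwise orthogonal vertices $a,b,v$, and $n\ge4$ by connectivity. The space $\la a,b,v\ra^\perp$ contains no singular vector $e\ne0$, since $v$ and $v+e$ would be nonadjacent common neighbors of $a,b$. So $n\le5$. An anisotropic plane over $\F_5$ contains three pairwise nonorthogonal vertices. Hence over $\F_5$ we have $n=4$ with $\la a,b\ra^\perp$ hyperbolic, and $X\cong\PSL_2(5)\wr S_2\cong\Or_4^+(4)$ with $60$ vertices. Over $\F_3$, the nonsolvable possibilities are $S_6$ with $15$ vertices and $\PSU_4(2)$ with $45$ vertices; see \cite[Proposition 2.9.1]{KL} for the isomorphisms. These three pairs $(X,D)$ have already been treated.
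\end{proof}

\begin{proposition}\label{kthree}
If $k\ge3$, then case {\rm(e)} holds.
\end{proposition}

\begin{proof}
Suppose first that Lemma \ref{component}(i) holds, and let $\ell,m$ be distinct secants through a node $u$. Since $k$ is odd, Lemma \ref{swap} shows that the $k$ lines $m^{\sigma_x}$, $x\in C\cap\ell$, are distinct. They differ from $\ell$ and $m$, so $\rho\ge\rho_u\ge k+2$ and $(k,\rho)=(5,9)$.

The group $A=\la\sigma_x:x\in C\cap\ell\ra$ is an elementary abelian $2$-group, and $6\le|m^A|\le8$. So $|A/A_m|=8$. For distinct $c,c'\in I(\ell,m)$, the element $cc'$ has odd order and fixes no center on $\ell$. It therefore permutes the five distinct cosets $\sigma_xA_m$ cyclically. But $\mathsf{GL}_3(2)$ has no element of order $5$, a contradiction.

So Lemma \ref{component}(ii) holds, with $k=q$ and $\rho=q+1$. The secants meeting $C_0$ correspond to the tangent lines of the quadric. A singular point $\xi$ lies on $q-1$ tangents in the hyperbolic case and on $q+1$ tangents in the elliptic case.

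Let $\ell,m$ be distinct tangents through $\xi$, and let $y$ be a center on $m$. No center on $\ell$ is collinear with $y$. So $y$ is joined to $\ell$ by a secant, none of whose centers is collinear with a center on $\ell$. In $\mW(3,q)$, the only line through $y$ with this property is $m$. Hence the tangents through $\xi$ are pairwise concurrent in $\cS$, and they pass through a common node $u(\xi)$.

The point $u(\xi)$ is the only node on $\ell$ collinear with a point of $C_0\setminus\ell$, so it is fixed by $G_\ell$. Since $k$ is even, Lemma \ref{swap} shows that each node on $\ell$ is the only fixed point on $\ell$ of some element of $G_\ell$. So $u(\xi)$ is the only node on $\ell$. Now \eqref{count} gives $|C|\le q^3+q$. All components are conjugate and have at least $q^3-q$ points, so $C=C_0$. The map $\xi\mapsto u(\xi)$ is injective, because $2(q-1)>\rho$. In the elliptic case every line of $\mW(3,q)$ is a tangent, so we have embedded $\mW(3,q)$ in $\cS$.

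In the hyperbolic case we must also embed the lines contained in the quadric. Let $\xi,\xi'$ be distinct points on such a line $L$, and let $\ell,m$ be distinct tangents through $\xi$. In $\mW(3,q)$, the orthogonal transvections with centers on a given tangent through $\xi$ all induce the same permutation of the lines through $\xi$. Fix a center $x\in\ell$. By Lemma \ref{basic}(3), applied in $\mW(3,q)$, the $q$ elements $\sigma_x\sigma_{x'}$ with $x'\in C\cap\ell$ map $\xi'$ to all points of $L\setminus\{\xi\}$.

Hence, for distinct centers $y,y'\in m$, there is $x'$ such that $g=\sigma_y\sigma_{y'}\sigma_{x'}\sigma_x$ fixes $\xi'$. In $\cS$, the element $g$ fixes $u(\xi')$ and $\ell$, and so it fixes $\proj_\ell(u(\xi'))$. On $\ell$ it acts as $\sigma_y\sigma_{y'}$, whose only fixed point there is $u(\xi)$. Thus $u(\xi)\sim u(\xi')$. So the nodes of $L$ lie on one line of $\cS$, which is not a secant since it has several nodes.

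Finally, distinct lines of the quadric give distinct lines of $\cS$. Otherwise two opposite singular points would have collinear nodes. A common nonsingular neighbor of these two points would lie on the line joining the nodes, and that line would be a secant. So $\mW(3,q)$ embeds in $\cS$, and (e) holds.
\end{proof}

Theorem \ref{large} and Propositions \ref{nonodes}, \ref{ktwo} and \ref{kthree} together prove the First Main Result.

\section{The number of centers}\label{sec:count}

Three configurations with a proper subquadrangle have more than $1+st$ centers. We show that each of them forces $\cS$ to be classical. The first is covered by the dual of Kantor's theorem.

\begin{theorem}[Kantor \cite{Kantor}]\label{grid}
Suppose that $|E(x)|=t$ for each point $x$ of an ordinary quadrangle in $\cS$. Then $\cS$ is isomorphic to $\mW(3,t)$ or $\mH(3,t^2)$.
\end{theorem}

For the second we use the following characterization.

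\begin{theorem}[Thas and Payne \cite{TP}; see also \cite{Brown}]\label{tp}
Let $q$ be even. Suppose that a generalized quadrangle of order $(q,q^2)$ has a subquadrangle $\mQ(4,q)$ in which every outside point subtends an elliptic quadric. Then it is isomorphic to $\mQ^-(5,q)$.
\end{theorem}

\begin{proposition}\label{elliptic}
Suppose that $\cS$ has order $(q^2,q)$ and that Proposition {\rm\ref{kthree}} yields a subquadrangle $\cS'=\mW(3,q)$ with an elliptic quadric. Then $\cS\cong\mH(3,q^2)$.
\end{proposition}

\begin{proof}
By (Q3), each of the $q^2(q^2-1)$ lines outside $\cS'$ subtends a spread $\Sigma$ of $\cS'$. These spreads are permuted by $\Omega_4^-(q)\cong\PSL_2(q^2)$, a group of order $q^2(q^4-1)$. So the stabilizer $H$ of $\Sigma$ in this group has order at least $q^2+1$.

Suppose that $w\in H$ has prime order dividing $q^2-1$. The Sylow subgroups for such primes are cyclic and lie in subgroups $\Omega_2^\pm(q)$. So $w$ acts nontrivially on a nondegenerate $2$-space $h$, fixing at most two of its points, and trivially on $h^\perp$. It therefore fixes the $q+1$ lines of $\Sigma$ that meet $h^\perp$. These meet $h$ in $q+1$ distinct fixed points, a contradiction.

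Thus $|H|$ is coprime to $q^2-1$. By Dickson's list of the subgroups of $\PSL_2(q^2)$, the group $H$ contains a cyclic subgroup $Z$ of order $q^2+1$. Pass to the dual of $\cS'$, which is $\mQ(4,q)\cong\mW(3,q)$. There $\Sigma$ is an ovoid and $Z$ is a subgroup of a Singer cycle of $\mathsf{PG}(3,q)$. The orbits of $Z$ are elliptic quadrics \cite{Ebert}, so $\Sigma$ is one of them. It corresponds to an elliptic hyperplane section of $\mQ(4,q)$. Now apply Theorem \ref{tp} to the dual of $\cS$.
\end{proof}

\begin{proposition}\label{herm}
Suppose that $\cS$ has order $(q^2,q^3)$ and that case {\rm(d)} holds with a subquadrangle $\cS'=\mH(3,q^2)$. Then $\cS\cong\mH(4,q^2)$.
\end{proposition}

\begin{proof}
Let $(V,f)$ be the $4$-dimensional Hermitian space defining $\cS'$, and let $r$ be the characteristic. We call the points outside $\cS'$ \emph{exterior}.

\emph{Step 1: the subtended ovoids.} For an exterior point $u$, the set $O_u=u^\perp\cap\cS'$ is an ovoid of $\cS'$ by (Q3). It is invariant under $E(x)$ for each $x\in O_u$. So it contains the hyperbolic line of $\cS'$ through any two of its points. Take $x,y,z\in O_u$ spanning a plane $\pi$. This plane is not tangent, since otherwise $z$ would be collinear with a point of the hyperbolic line through $x,y$. So $\pi\cap\cS'$ is a unital, and $O_u\cap\pi$ is a subspace of it with at least $1+q(q+1)$ points. A proper subspace has at most $q^2$ points, because a point outside it lies on only $q^2$ blocks. Hence $O_u=\pi\cap\cS'$.

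For nonisotropic $v\in V$, let $F(v)$ be the set of exterior points $u$ with $O_u=v^\perp\cap\cS'$. By (Q2), $|F(v)|\le q+1$. There are $q^3(q^4-1)$ exterior points and $q^3(q-1)(q^2+1)$ nonisotropic points, so $|F(v)|=q+1$ for all $v$.

Let $L$ be a line through $u\in F(v)$, meeting $\cS'$ in $\la x\ra$. The ovoids subtended by the exterior points of $L$ meet pairwise only in $\la x\ra$. So the poles of their planes all lie on the tangent line $\la v,x\ra$. It follows that
\begin{equation}\label{rosette}
\text{$L$ contains one point of $F(v+\lambda x)$ for each $\lambda\in\F_{q^2}$.}
\end{equation}

\emph{Step 2: an action of $\SU(V)$.} For $a\in E(x)$, let $\hat a\in\SU(V)$ be the transvection inducing $a$ on $\cS'$. Let $\widehat G\le G\times\SU(V)$ be generated by all pairs $(a,\hat a)$. It projects onto $\SU(V)$, with kernel $Z$, say. The group $Z$ fixes $\cS'$ pointwise. So it normalizes, and hence centralizes, each $E(x)$, and it is central in $\widehat G$.

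The Schur multiplier of $\SU_4(q)$ is an $r$-group \cite[Theorem 5.1.4]{KL}. So is $\widehat G/\widehat G'$, since $\widehat G$ is generated by $r$-elements. Hence $Z$ is an $r$-group, and it fixes a point $u$ of $F(v)$. It then fixes all lines through $u$, so its fixed structure is a subquadrangle of order $(s,t)$. Thus $Z=1$, and $\SU(V)$ acts on $\cS$, extending its action on $\cS'$.

\emph{Step 3: the isomorphism.} The group $\SU(V)$ is transitive on $U=\{v\in V:f(v,v)=1\}$. Fix $v_0\in U$. Its stabilizer $\SU_3(q)$ acts on $F(v_0)$, and the transvections in it act trivially. They generate $\SU_3(q)$ for $q>2$, and a normal subgroup of index $4$ for $q=2$. In both cases $\SU_3(q)$ fixes some $u_0\in F(v_0)$. So $\psi(v_0^g)=u_0^g$ defines an equivariant map on $U$, and $\psi(v)\in F(v)$ for all $v\in U$.

Let $v\in U$, let $x\in v^\perp$ be nonzero and isotropic, and put $B=\{v+\lambda x:\lambda\in\F_{q^2}\}$. By \eqref{rosette}, the $q^2$ distinct points of $\psi(B)$ lie on the $q+1$ lines joining $\la x\ra$ to $F(v)$. So two of them lie on the same such line. By Witt's theorem, the stabilizer of $B$ in $\SU(V)$ induces the $2$-transitive group $\mathsf{AGL}_1(q^2)$ on $B$, and it fixes $\la x\ra$. Hence $\psi(B)\cup\{\la x\ra\}$ is a line of $\cS$.

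Realize $\mH(4,q^2)$ on $V\oplus\F_{q^2}$ by the form $f(v,v)-\mu^{q+1}$. Its points are those of $\cS'$ and the points $\la(v,1)\ra$ with $v\in U$. Its lines outside $\cS'$ correspond to the sets $B\cup\{\la x\ra\}$. Extend $\psi$ by the identity on $\cS'$. Then $\psi$ maps each line of $\mH(4,q^2)$ onto a line of $\cS$, and every line of $\cS$ through a point $\psi(v)$ arises in this way.

The image of $\psi$ thus contains $\cS'$, and contains the line through any two of its collinear points. By \cite[2.3.1]{FGQ} it is a subquadrangle, necessarily of order $(s,t)$. So $\psi$ is surjective. The two quadrangles have the same order, so $\psi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of the Second Main Result]
Take $G=\Aut(\cS)$. Suppose that (a) fails and that $|C|>1+st$. We show that $\cS$ is classical or dual classical, which suffices by (Q6). A set of pairwise opposite points has at most $1+st$ points, so (b) fails. In case (c) we have $2(t+1)>1+st$, so $s=2$ and (Q4) applies. In cases (d) and (e) we may assume that the subquadrangle $\cS'$, of order $(s',t')$, is proper.

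\emph{Case} (d). If $s>s'$ and $t>t'$, then (Q3) gives
\[
1+st\ge1+(s't')^2\ge(1+s')(1+s't')=|C|,
\]
a contradiction. If $s=s'$, then $t\ge st'$, while $qt\le s^2$ by Lemma \ref{basic}(1). This forces $\cS'=\mH(3,q^2)$ and $t=q^3$, so Proposition \ref{herm} applies.

If $t=t'$, then $s't\le s\le t^2$, so $s'\le t'$. For $\cS'=\mW(3,q)$, Theorem \ref{grid} applies. For $\cS'=\mH(4,q^2)$ we get $st\ge q^8>(1+q^2)(1+q^5)=|C|$, a contradiction.

\emph{Case} (e). Here $|C|=q^3\pm q$. If $t>q$, then $t\ge q^2$ by (Q3). The inequality $2t\le s^2$ then gives $s>q$, so $s\ge q^2$ and $st\ge q^4>|C|$, a contradiction. Hence $t=q$ and $s=q^2$. Since $|C|>1+q^3$, the quadric is elliptic, and Proposition \ref{elliptic} applies.

\emph{Case} (f). We may assume that we are in the situation of Proposition \ref{ktwo}. By Lemma \ref{basic}(1), $t$ is even and $2t\le s^2$. If $t=2$, then (Q4) applies. If $t=4$, then $4$ divides $s$ and $1+4s<30$, so $s=4$ and (Q4) applies again. If $t\ge6$, then $st+2\le4s+2t-2$ gives $(s-2)(t-4)\le4$. Together with $2t\le s^2$, this leaves only $(s,t)=(4,6)$, which violates (Q1).

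Since $|p^\perp|=1+s+st$ for every point $p$, both bounds follow. The examples of Section \ref{sec:ex} attain them.
\end{proof}

\section{An application to irreducible groups}\label{sec:app}

Following Walker \cite{Walker}, a group is \emph{geometrically irreducible} if it stabilizes no nonempty proper substructure. Substructures include single points and lines, sets of pairwise opposite points, dual grids and subquadrangles. The next result removes the hypothesis on symmetries about a line from Walker's classification.

\begin{corollary}
Let $G$ be a geometrically irreducible automorphism group of a finite thick generalized quadrangle $\cS$. If $G$ contains two nontrivial symmetries about some point, then $\cS$ is of symplectic or Hermitian type, and $G$ contains every symmetry about every point of $\cS$.
\end{corollary}

\begin{proof}
Cases (e) and (f) are excluded by hypothesis. In cases (b) and (c), the set $C$ gives a proper invariant substructure. If (a) holds and (b) fails, then $C^\perp$ is a nonempty invariant subset of a line, so $G$ fixes a point or a line. Hence (d) holds, and the invariant subquadrangle is $\cS$ itself.
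\end{proof}

\begin{remark}{\rm
We have not classified the quadrangles that attain the two bounds. We also do not know whether cases (d) and (e) force $\cS$ to be classical when the subquadrangle is small. Our arguments need actual automorphisms, so they do not address the combinatorial problem raised in \cite{FT} of classifying the quadrangles whose hyperbolic lines all have at least three points.}
\end{remark}

\end{document}
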